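\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Time averaging for the XFEL equation]{On the XFEL Schr\"odinger Equation: A Short Proof of Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Schr\"odinger equation with Hartree and mass-subcritical power nonlinearities and a rapidly oscillating Coulomb centre, which models an electron beam in an X-ray Free Electron Laser (XFEL). Antonelli, Athanassoulis, Hajaiej and Markowich showed that, for $L^2$ data, its solutions converge in every Strichartz norm to those of the time-averaged equation. We give a short proof of this theorem, including the endpoint norm and the underlying well-posedness. The nonlinear terms are controlled by the mass alone. The oscillating term is estimated one period at a time, with no smoothing of the solution, no integration by parts and no Fourier expansion.
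\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}\label{sect:intro}

The subject of this note is the equation
\begin{equation}\label{eq:xfel}
i\partial_t\psi=(i\nabla-A(t))^2\psi+\frac{c}{|x|}\psi+C_1(|\cdot|^{-1}\ast|\psi|^2)\psi-a|\psi|^\sigma\psi,
\qquad x\in\R^3,
\end{equation}
a one-particle model for an XFEL, see \cite{FR,AAHM}. Here $A$ is the vector potential of the laser. The last three terms account for a nucleus at the origin, for the Hartree interaction of the electrons and for a local exchange correction, whose physical exponent is $\sigma=2/3$. We allow any real $c$, $C_1$ and $a$.

Since $A$ is constant in space, it can be traded for a motion of the nucleus. If
\begin{equation}\label{eq:gauge}
b(t)=-2\int_0^tA(s)\,ds,\qquad u(t,x)=e^{i\int_0^t|A(s)|^2ds}\,\psi(t,x-b(t)),
\end{equation}
then \eqref{eq:xfel} becomes the equation in
\begin{equation}\label{eq:nls}
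\left\{\begin{array}{l}
i\partial_tu=-\Delta u+P_V(u),\\
u(0)=u_0,
\end{array}\right.
\quad P_V(u):=Vu+C_1(|\cdot|^{-1}\ast|u|^2)u-a|u|^\sigma u,
\end{equation}
with $V(t,x)=c/|x-b(t)|$. We are concerned with fast motions $b^\omega(t)=\vec e(t)f(\omega t)$, where $\vec e:\R\to\R^3$ is continuous and $f:\R\to\R$ is continuous and $2\pi$-periodic. The oscillating potential and its average are
\begin{equation}\label{eq:pot}
V^\omega(t,x)=\frac{c}{|x-\vec e(t)f(\omega t)|},\qquad
\av V(t,x)=\frac1{2\pi}\int_0^{2\pi}\frac{c\,d\tau}{|x-\vec e(t)f(\tau)|}.
\end{equation}
We shall reprove the following result of Antonelli, Athanassoulis, Hajaiej and Markowich \cite[Theorem 1.1]{AAHM}.

\begin{theorem}\label{thm:main}
Suppose that $0<\sigma<4/3$ and $u_0\in L^2(\R^3)$. Denote by $u^\omega$ and $u$ the global solutions of \eqref{eq:nls} with $V=V^\omega$ and $V=\av V$, provided by Theorem \ref{thm:gwp}. Then
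\begin{equation*}
\lim_{|\omega|\to\infty}\|u^\omega-u\|_{L^q([0,T];L^r(\R^3))}=0
\end{equation*}
for every $0<T<\infty$ and every admissible pair $(q,r)$, the endpoint $(2,6)$ included.
\end{theorem}

\begin{remark}
In \cite{AAHM} the field $\vec e$ is smooth and the coefficients are nonnegative; neither assumption is needed here. The formula for $\av V$ printed there is written for $f=\sin$ and contains a spurious $\omega$. We use the mean over one period, as in the restatement of the theorem in \cite{AAHuM}. The sign of $b$ in \eqref{eq:gauge}, opposite to that in \cite{AAHM}, is the one that puts the nucleus at $b(t)$.
\end{remark}

Translations and phase factors preserve the norms of $L^r(\R^3)$, so the theorem carries over at once to the original unknown.

\begin{corollary}
In the setting of Theorem \ref{thm:main}, suppose that $b^\omega(t)=-2\int_0^tA^\omega(s)\,ds$ with $A^\omega\in L^2_{\rm loc}(\R)$. Let $\psi^\omega$ be the solution of \eqref{eq:xfel} that corresponds to $u^\omega$ under \eqref{eq:gauge}. Then
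\begin{equation*}
\lim_{|\omega|\to\infty}\Big\|\psi^\omega(t,x)-e^{-i\int_0^t|A^\omega(s)|^2ds}\,u(t,x+b^\omega(t))\Big\|_{L^q([0,T];L^r(\R^3))}=0.
\end{equation*}
\end{corollary}

The proof in \cite{AAHM} follows a scheme of Cazenave and Scialom \cite{CS}: one subtracts the two Duhamel formulas and shows that the contribution of $(V^\omega-\av V)u$ tends to zero. We keep this scheme and replace both of its technical parts. The problem was later studied numerically in \cite{AAHuM}, and for $0<\sigma<4$, with a stronger form of convergence, by Feng \cite{F}. We know the latter work only through the account in \cite{CFL}, so the comparisons below are with \cite{AAHM}.

Section \ref{sect:prel} contains the classical averaging lemma for periodic functions, a truncation of the Coulomb kernel, and the Strichartz estimate of Keel and Tao \cite{KT}. The last is the only result we quote without proof, and it is used in \cite{AAHM} as well.

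In Section \ref{sect:wp} we treat the three terms of $P_V$ by a single estimate, whose constant depends on the solutions only through their mass. It gives existence, uniqueness and stability together. Thus we need no uniform space-time bounds on $u^\omega$, no exponents adapted to each term and no Hardy--Littlewood--Sobolev inequality. The continuation by conservation of mass is that of Tsutsumi \cite{Tsu}. Strichartz estimates were applied to time-dependent singular potentials by Yajima \cite{Y}. The device of absorbing a small $L^\infty_tL^{3/2}_x$ potential by the endpoint estimate is also known, see \cite{DPV}.

In Section \ref{sect:conv} we deal with the oscillating term. In \cite[Lemmas 2.4 and 4.1]{AAHM} this is done by smoothing both the potential and the solution, integrating by parts in time, and using Fourier analysis in the fast and in the slow variable. We observe instead that, once the kernel is truncated, the integrand is continuous with values in $L^2$. The classical lemma then applies directly and gives convergence in $L^\infty_tL^2_x$. The endpoint norm follows by summing Strichartz estimates over short intervals, a technique familiar from other problems, see for instance \cite{BGT}.

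\section{Notation and preliminary results}\label{sect:prel}

Throughout, $I=[t_0,t_1]$ is a compact interval, $L^p=L^p(\R^3)$, and $\|\cdot\|_p$ is the norm of $L^p$. We begin with the basic lemma of the Krylov--Bogoliubov method (see \cite{SVM}) and its usual proof.

\begin{lemma}\label{lemma:periodic}
Let $G:I\times\R\to L^2$ be continuous. Assume that $G(s,\cdot)$ is $2\pi$-periodic with mean zero for each $s\in I$. Then
\begin{equation*}
\lim_{|\omega|\to\infty}\ \sup_{t\in I}\Big\|\int_{t_0}^tG(s,\omega s)\,ds\Big\|_2=0.
\end{equation*}
\end{lemma}

\begin{proof}
The function $G$ is bounded and uniformly continuous. Let $m$ be its modulus of continuity and put $h=2\pi/|\omega|$. If $[s',s'+h]\subset I$, then $\int_{s'}^{s'+h}G(s',\omega s)\,ds=0$, so the integral of $G(s,\omega s)$ over this interval has norm at most $h\,m(h)$. Now $[t_0,t]$ consists of at most $|I|/h$ such intervals and a shorter one. Hence the supremum is at most $|I|\,m(h)+h\sup\|G\|_2$, which tends to zero with $h$.
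\end{proof}

Next, given $\eps>0$, we write
\begin{equation*}
\frac1{|x|}=K_1(x)+K_2(x),\qquad K_2(x)=\frac1{\max\{|x|,\eps\}}.
\end{equation*}
The function $K_2$ is Lipschitz. The function $K_1$ vanishes for $|x|\geq\eps$ and satisfies $0\leq K_1\leq|x|^{-1}$. Therefore
\begin{equation}\label{eq:K}
\|K_1\|_{3/2}\leq(8\pi/3)^{2/3}\eps\leq5\eps,\qquad\|K_2\|_\infty=\eps^{-1}.
\end{equation}
Replacing the Coulomb kernel by $K_j$ in \eqref{eq:pot} defines $V_j^\omega$ and $\av V_j$, $j=1,2$. By Minkowski's inequality, both $V=V^\omega$ and $V=\av V$ satisfy
\begin{equation}\label{eq:V}
V=V_1+V_2,\qquad\|V_1(t)\|_{3/2}\leq5|c|\eps,\qquad\|V_2(t)\|_\infty\leq|c|\eps^{-1}\qquad(t\in\R).
\end{equation}

\subsection{Strichartz estimates and the mass identity}

\begin{definition}
A pair $(q,r)$ is \emph{admissible} if $2\leq r\leq6$ and $\frac2q+\frac3r=\frac32$.
\end{definition}

We work in the spaces
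\begin{equation*}
S(I)=C(I;L^2)\cap L^2(I;L^6),\qquad N(I)=L^2(I;L^{6/5})+L^1(I;L^2),
\end{equation*}
with the norms
\begin{align*}
\|w\|_{S(I)}&=\max\big\{\|w\|_{L^\infty(I;L^2)},\|w\|_{L^2(I;L^6)}\big\},\\
\|F\|_{N(I)}&=\inf_{F=F_1+F_2}\big(\|F_1\|_{L^2(I;L^{6/5})}+\|F_2\|_{L^1(I;L^2)}\big).
\end{align*}
For admissible $(q,r)$, H\"older's inequality gives $\|w\|_r\leq\|w\|_2^{1-2/q}\|w\|_6^{2/q}$, whence
\begin{equation}\label{eq:interp}
\|w\|_{L^q(I;L^r)}\leq\|w\|_{S(I)}.
\end{equation}
Let $U(t)=e^{it\Delta}$. For $F\in N(I)$ put $\D_IF(t)=\int_{t_0}^tU(t-s)F(s)\,ds$, the integral being taken in $H^{-1}$.

\begin{theorem}[Keel, Tao {\cite[Theorem 1.2 and Corollary 1.4]{KT}}]
There is a constant $C_0\geq1$, independent of $I$, with the following property. For $\varphi\in L^2$ and $F\in N(I)$, the function
\begin{equation}\label{eq:duhamel}
w(t)=U(t-t_0)\varphi-i\D_IF(t)
\end{equation}
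belongs to $S(I)$, and
\begin{equation}\label{eq:strich}
\|w\|_{S(I)}\leq C_0\big(\|\varphi\|_2+\|F\|_{N(I)}\big).
\end{equation}
\end{theorem}

By the group property, $w$ obeys \eqref{eq:duhamel} on every subinterval of $I$, with its value at the left end as datum. It also satisfies the identity (cf. Ozawa \cite{Oz})
\begin{equation}\label{eq:mass}
\|w(t)\|_2^2=\|\varphi\|_2^2+2\operatorname{Im}\int_{t_0}^t\int_{\R^3}F\,\overline w\,dx\,ds.
\end{equation}
Indeed, if $F\in L^1(I;L^2)$, this follows by differentiating $\|U(-t)w(t)\|_2^2$. Such $F$ are dense in $N(I)$, and both sides are continuous in $F\in N(I)$, by \eqref{eq:strich} and the bound $\iint|Fw|\leq\|F\|_{N(I)}\|w\|_{S(I)}$.

\section{Local and Global Well-Posedness in $L^2$}\label{sect:wp}

In this section $0<\sigma<4/3$, and $V$ is any real potential that admits a splitting \eqref{eq:V} for every $\eps>0$. A \emph{solution} of \eqref{eq:nls} is a function $u$ with $u(0)=u_0$ which, on each compact interval $I$, belongs to $S(I)$ and satisfies \eqref{eq:duhamel} with $\varphi=u(t_0)$ and $F=P_V(u)$.

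\begin{theorem}\label{thm:gwp}
For each $u_0\in L^2$ the problem \eqref{eq:nls} has exactly one global solution, and $\|u(t)\|_2=\|u_0\|_2$ for all $t\in\R$.
\end{theorem}

The theorem rests on the following estimate, which we use again in Section \ref{sect:conv}.

\begin{lemma}\label{lemma:lip}
For each $M\geq0$ there is $\delta>0$, depending only on $M,c,C_1,a,\sigma$, such that
\begin{equation}\label{eq:lip}
C_0\|P_V(u)-P_V(v)\|_{N(I)}\leq\tfrac12\|u-v\|_{S(I)}
\end{equation}
whenever $|I|\leq\delta$ and $u,v\in S(I)$ satisfy $\|u(t)\|_2,\|v(t)\|_2\leq M$ on $I$.
\end{lemma}

\begin{proof}
Let $\eps>0$. Implicit constants will depend only on $M,c,C_1,a,\sigma$. Put $w=|u-v|$ and $\rho=|u|+|v|$, so that $\|\rho(t)\|_2\leq2M$. The inequalities $\big||u|^2-|v|^2\big|\leq\rho w$ and $\big||u|^\sigma u-|v|^\sigma v\big|\leq(\sigma+1)\rho^\sigma w$ give
\begin{equation*}
|P_V(u)-P_V(v)|\lesssim\big(|V|+|\cdot|^{-1}\ast\rho^2+\rho^\sigma\big)w+\big(|\cdot|^{-1}\ast(\rho w)\big)\rho.
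\end{equation*}
Since $\sigma<4/3$, we have $\rho^\sigma\leq\eps\rho^{4/3}+\lambda_\eps$ with $\lambda_\eps=\eps^{-3\sigma/(4-3\sigma)}$. The right-hand side above is therefore at most $H_1+H_2$, where
\begin{align*}
H_1&=\big(|V_1|+K_1\ast\rho^2+\eps\rho^{4/3}\big)w+\big(K_1\ast(\rho w)\big)\rho,\\
H_2&=\big(|V_2|+K_2\ast\rho^2+\lambda_\eps\big)w+\big(K_2\ast(\rho w)\big)\rho.
\end{align*}
At a fixed time, the inequalities of Young and H\"older give
\begin{equation*}
\|K_1\ast\rho^2\|_{3/2}\leq\|K_1\|_{3/2}\|\rho\|_2^2,\qquad
\|K_1\ast(\rho w)\|_3\leq\|K_1\|_{3/2}\|\rho\|_2\|w\|_6.
\end{equation*}
Using $\frac56=\frac23+\frac16=\frac13+\frac12$, together with \eqref{eq:K} and \eqref{eq:V}, we obtain
\begin{align*}
\|H_1\|_{6/5}&\leq\big(\|V_1\|_{3/2}+2\|K_1\|_{3/2}\|\rho\|_2^2+\eps\|\rho\|_2^{4/3}\big)\|w\|_6\lesssim\eps\|w\|_6,\\
\|H_2\|_2&\leq\big(\|V_2\|_\infty+2\|K_2\|_\infty\|\rho\|_2^2+\lambda_\eps\big)\|w\|_2\lesssim(\eps^{-1}+\lambda_\eps)\|w\|_2.
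\end{align*}
Split $P_V(u)-P_V(v)$ in the proportions $H_j/(H_1+H_2)$ and integrate in time:
\begin{equation*}
\|P_V(u)-P_V(v)\|_{N(I)}\lesssim\big(\eps+(\eps^{-1}+\lambda_\eps)|I|\big)\|u-v\|_{S(I)}.
\end{equation*}
It remains to choose first $\eps$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
The lemma with $v=0$, applied on short subintervals, shows that $P_V$ maps $S(I)$ into $N(I)$ for every $I$. Since $P_V(u)\overline u$ is real, \eqref{eq:mass} shows that every solution conserves its mass.

Take $M=2C_0\|u_0\|_2$, $|I|\leq\delta$ and $\|\varphi\|_2=\|u_0\|_2$. By \eqref{eq:strich} and \eqref{eq:lip}, the map
\begin{equation*}
v\mapsto U(\cdot-t_0)\varphi-i\D_IP_V(v)
\end{equation*}
is a contraction of the ball $\|v\|_{S(I)}\leq M$ into itself. Its fixed point is a solution on $I$. Two solutions on $I$ with datum $\varphi$ have $L^2$ norms at most $M$, so they satisfy $\|u-v\|_{S(I)}\leq\frac12\|u-v\|_{S(I)}$ and coincide. As the mass is conserved, we can repeat the step with the same $\delta$ and cover $t\geq0$. For $t\leq0$, apply this to $\overline{u(-t)}$, which has to solve \eqref{eq:nls} with the potential $V(-t)$.
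\end{proof}

\section{The Convergence Result}\label{sect:conv}

We first show that the oscillating part of the potential disappears from Duhamel's formula in the limit. This is the statement of \cite[Lemma 4.1]{AAHM}, with a different proof.

\begin{lemma}\label{lemma:main}
If $u\in S(I)$, then $\D_I\big((V^\omega-\av V)u\big)\to0$ in $S(I)$ as $|\omega|\to\infty$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By \eqref{eq:strich}, \eqref{eq:V} and H\"older's inequality,
\begin{equation*}
\big\|\D_I\big((V_1^\omega-\av V_1)u\big)\big\|_{S(I)}\leq10|c|C_0\,\eps\,\|u\|_{L^2(I;L^6)}
\end{equation*}
for all $\omega$. As $\eps$ is arbitrary, it suffices to prove that
\begin{equation*}
z^\omega:=\D_I\big((V_2^\omega-\av V_2)u\big)\to0\quad\text{in }S(I).
\end{equation*}
We have $z^\omega(t)=U(t)\int_{t_0}^tG(s,\omega s)\,ds$, where
\begin{equation*}
G(s,\tau)=U(-s)\Big[\big(cK_2(\cdot-\vec e(s)f(\tau))-\av V_2(s)\big)u(s)\Big].
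\end{equation*}
The function $G$ is periodic in $\tau$ with mean zero. It is continuous with values in $L^2$, because $K_2$ is bounded and Lipschitz, $u\in C(I;L^2)$, and $U$ is a strongly continuous unitary group. Lemma \ref{lemma:periodic} therefore gives
\begin{equation*}
\eta^\omega:=\|z^\omega\|_{L^\infty(I;L^2)}\to0.
\end{equation*}

For the norm of $L^2(I;L^6)$, cut $I$ into $n$ equal intervals $J$ and let $B=\sup\|G\|_2$. On each $J$ the function $z^\omega$ has a datum of norm at most $\eta^\omega$, and a source of norm at most $B|I|/n$ in $L^1(J;L^2)$. Hence \eqref{eq:strich} gives $\|z^\omega\|_{L^2(J;L^6)}\leq C_0(\eta^\omega+B|I|/n)$. Summing the squares, we find
\begin{equation*}
\|z^\omega\|_{L^2(I;L^6)}\leq C_0\Big(\sqrt n\,\eta^\omega+\frac{B|I|}{\sqrt n}\Big).
\end{equation*}
Let $|\omega|\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
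Take $\delta$ from Lemma \ref{lemma:lip} with $M=\|u_0\|_2$; it does not depend on $\omega$. On an interval $I=[t_0,t_1]$ of length at most $\delta$, the difference $v^\omega=u^\omega-u$ satisfies
\begin{equation*}
v^\omega=U(\cdot-t_0)v^\omega(t_0)-i\D_I\big(P_{V^\omega}(u^\omega)-P_{V^\omega}(u)\big)-i\D_I\big((V^\omega-\av V)u\big).
\end{equation*}
By conservation of mass, \eqref{eq:strich} and \eqref{eq:lip}, the middle term has norm at most $\frac12\|v^\omega\|_{S(I)}$. Thus
\begin{equation*}
\|v^\omega\|_{S(I)}\leq2C_0\|v^\omega(t_0)\|_2+2\big\|\D_I\big((V^\omega-\av V)u\big)\big\|_{S(I)}.
\end{equation*}
By Lemma \ref{lemma:main}, if $v^\omega(t_0)\to0$ in $L^2$, then $v^\omega\to0$ in $S(I)$, and in particular $v^\omega(t_1)\to0$ in $L^2$. Since $v^\omega(0)=0$, finitely many such steps give $v^\omega\to0$ in $S([0,T])$. The theorem follows from \eqref{eq:interp}.
\end{proof}

\end{document}
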